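\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UNil}{\mathrm{UNil}}
\newcommand{\incl}{\mathrm{incl}}
\newcommand{\Conj}{\mathrm{conj}}
\newcommand{\Cok}{\mathrm{Cok}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\gens}[1]{\langle #1\rangle}
\newcommand{\infdec}{^{\gens{-\infty}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\xo}{\otimes}
\newcommand{\longra}{\longrightarrow}

\title{Reduction of UNil for finite groups\\ by means of even lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a normal subgroup of odd index in a finite group $F$, and let $R$
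be a ring with involution. We give a short elementary proof that Cappell's
ultimate unitary nilpotent groups of $R[F]$ are the $F/S$-coinvariants of
those of $R[S]$. For $R=\Z$ and $S$ an abelian 2-group, this is a theorem of
Khan. We show that tensor product with an equivariantly even unimodular
lattice annihilates $\UNil$, and we apply this to two explicit lattices. No
induction theorem, Mayer--Vietoris sequence, or chain bundle is needed.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a direct proof of the following
reduction theorem. The involution on a group ring always extends that of the
coefficients by $\ol{g}=g^{-1}$, and we write $\UNil_n(A)$ for
$\UNil_n(A;A,A)$.

\begin{thm}\label{Thm_Main}
Let $R$ be a ring with involution, $F$ a finite group, and $S$ a normal
subgroup of odd index. For every $n\in\Z$, the inclusion induces an
isomorphism
\[
\incl_*\colon \UNil_n\infdec(R[S])_{F/S}\longra \UNil_n\infdec(R[F]),
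\]
where the coinvariants are taken with respect to conjugation.
\end{thm}

\begin{cor}\label{Cor_Sylow}
If a finite group $F$ has a normal Sylow 2-subgroup $S$, then $\incl_*$ is an
isomorphism $\UNil_n\infdec(\Z[S])_{F/S}\cong\UNil_n\infdec(\Z[F])$ for every
$n\in\Z$. In particular, $\UNil_n\infdec(\Z)\cong\UNil_n\infdec(\Z[F])$ if
$F$ has odd order.
\end{cor}

For abelian $S$, the corollary is the main result of Khan
\cite[Theorem 1.1, Corollary 1.2]{Khan}. The commutativity of $S$ plays no
role below, so groups such as $SL_2(\F_3)=Q_8\rtimes C_3$ are covered too.

\subsection{Background}

Cappell \cite{Cappell} introduced the $\UNil$-groups as obstructions to
splitting a homotopy equivalence along a two-sided submanifold of codimension
one. The group $\UNil_n(\Z[F])$ is the summand of $L_n(\Z[F\times D_\infty])$
that the Mayer--Vietoris sequence misses, and so it enters into calculations
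with the Farrell--Jones conjecture. For $F=1$, its computation was completed
by Connolly--Ranicki \cite{CR}, Connolly--Davis \cite{CD}, and
Banagl--Ranicki \cite{BR}.

The only earlier proof of the reduction theorem that we know is Khan's. It
passes to 2-hyperelementary subgroups by Dress induction \cite{Dress} and
Farrell's exponent theorem \cite{Farrell}, and it splits their group rings
into cyclotomic pieces by a localization-completion sequence. The unwanted
pieces are then eliminated by a nested induction over abelian 2-groups, which
uses excision for cartesian squares, Wall's reduction modulo nilpotent
ideals, and Weiss's chain bundles. None of these results is used here.

\subsection{Decorations and correspondences}\label{Subsec_Dec}

This subsection contains everything that we take from the literature without
proof.

Let $A$ be a ring with involution. Fix $k\in\Z$ and put $\epsilon:=(-1)^k$.
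A sesquilinear form on a left $A$-module satisfies
$\psi(ru,sv)=r\,\psi(u,v)\,\ol{s}$, and we put $\psi^*(u,v):=\ol{\psi(v,u)}$.
By a \textbf{quadratic form} $(P,\psi)$ we mean a sesquilinear form on a
finitely generated free module whose \textbf{symmetrization}
$\lambda:=\psi+\epsilon\psi^*$ is nonsingular. Two quadratic forms are
\textbf{equivalent}, written $\sim$, if after an isomorphism of modules they
differ by $\chi-\epsilon\chi^*$ for a sesquilinear $\chi$. A quadratic form
is \textbf{hyperbolic} if $P$ is the direct sum of two free submodules, on
each of which $\psi$ is zero. Wall's group $L^h_{2k}(A)$ is the Grothendieck
group of equivalence classes under orthogonal sum, modulo hyperbolic forms.
In it, $[P,-\psi]=-[P,\psi]$ \cite[\S5]{Wall}.

Put $L_n^{\gens{1}}:=L_n^h$. Ranicki's lower groups ($j\leq0$) and ultimate
groups \cite[\S17]{Ranicki} are given, naturally in $A$, by
\begin{equation}\label{Eq_Lower}
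L_n^{\gens{j}}(A)=\Cok\Bigl(L_{n+1}^{\gens{j+1}}(A)\to
L_{n+1}^{\gens{j+1}}(A[C_\infty])\Bigr),
\qquad
L_n\infdec(A)=\colim_{j\to-\infty}L_n^{\gens{j}}(A).
\end{equation}
Extend the involution to $A[x]$ by $\ol{x}=x$. For each decoration, $NL_n(A)$
is the kernel of the map $L_n(A[x])\to L_n(A)$ given by $x\mapsto0$. This map
is naturally split, so \eqref{Eq_Lower} also holds for $NL$.

\begin{thm}[Connolly--Ranicki {\cite[Theorem A]{CR}}]\label{Thm_CR}
For all $n\in\Z$, there is an isomorphism $\UNil_n^h(A)\cong NL_n^h(A)$,
natural in the ring with involution $A$.
\end{thm}

The lower and ultimate $\UNil$-groups are likewise obtained from $\UNil^h$ by
Laurent extension and a colimit, so that
$\UNil_n\infdec(A)\cong NL_n\infdec(A)$ naturally. This translation is also
the starting point of \cite[\S1.2]{Khan}. From now on we work with $NL$.

\subsection{Tools}

The proof combines three classical ideas. What we need from each is proved
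below.
\begin{enumerate}
\item Equivariant lattices act on $L$-groups by tensor product, and
restriction followed by induction is the action of a permutation lattice.
This formalism is that of Dress \cite{Dress}; it was applied to $\UNil$ by
Farrell \cite{Farrell} and by Khan \cite[\S3]{Khan}.

\item Karoubi's homotopy invariance of Witt groups, for rings containing
$\frac12$, follows from Higman linearization and a square root of $1+z$ for
nilpotent $z$; see \cite{Ojanguren} and \cite[\S2]{Khan}. Replacing $\frac12$
by a central element $a$ with $a+\ol{a}=1$, as in Lemma~\ref{Lem_Norm}, is
also Karoubi's idea \cite{Karoubi}. A closely related device appears in
Clauwens's product of almost symmetric forms with quadratic forms
\cite{Clauwens}.

\item The orthogonal complement of a characteristic vector in a lattice is
even; compare \cite[II.5]{MH}.
\end{enumerate}

\subsection{Outline of proof}

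The ring $\Z[F]$ has no element $a$ with $a+\ol{a}=1$. However, an even
lattice $M$ has an endomorphism with this property, and on $M\xo P$ it
commutes with every endomorphism of $P$. This is enough to run Karoubi's
argument, so equivariantly even lattices annihilate $NL^h_{2k}$
(Section~\ref{Sec_Lattices}). Let $q$ be the index of $S$. Two characteristic
vectors, coming from the equations $q-(q-1)=1$ and $3^2-8=1$, then show that
the lattice $\Z[F/S]$ acts as $q$ and that $8$ acts as zero. Hence $q$ times
the transfer is inverse to $\incl_*$, and the passage to ultimate decorations
is formal (Section~\ref{Sec_Reduction}).

\section{Lattices and vanishing for $NL$}\label{Sec_Lattices}

In this section, $G$ is a finite group and $R$ is a ring with involution.
Taking the coefficient of $1\in G$ identifies sesquilinear forms over $R[G]$
with $G$-invariant sesquilinear forms over $R$ on the same module. The
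inverse sends $\psi$ to $(u,v)\mapsto\sum_g\psi(u,gv)g$. This identification
respects $\psi\mapsto\psi^*$ and nonsingularity. We always regard forms over
$R[G]$ in this way, and likewise forms over $R[G][x]=R[x][G]$.

\begin{defn}
A \textbf{$G$-lattice} $M=(M,\beta)$ is a finitely generated free abelian
group with a unimodular symmetric bilinear form $\beta$ and an action of $G$
by isometries. It is \textbf{$G$-even} if $\beta=b+b^*$ for some
$G$-invariant bilinear form $b\colon M\times M\to\Z$. We write $\gens{\pm1}$
for the lattices of rank one with trivial action.
\end{defn}

For a quadratic form $(P,\psi)$ over $R[G]$, put
\[
M\cdot[P,\psi]:=[M\xo_\Z P,\ \beta\xo\psi],
\]
where $G$ acts diagonally. The module is free, because a $\Z$-basis $\{m_i\}$
of $M$ gives an $R[G]$-basis $\{m_i\xo1\}$ of $M\xo R[G]$. The symmetrization
is $\beta\xo\lambda$, which is nonsingular. The construction preserves
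equivalences, orthogonal sums and hyperbolic forms, and it is natural in $R$.
So $M$ acts on $L_{2k}^h(R[G])$ and on $NL_{2k}^h(R[G])$. The action is
additive under orthogonal sum of lattices, and $\gens{\pm1}$ acts as $\pm1$.

\begin{thm}\label{Thm_Vanish}
Every $G$-even lattice acts as zero on $NL_{2k}^h(R[G])$.
\end{thm}

We first recall two known lemmas, with their proofs.

\begin{lem}[Higman linearization]\label{Lem_Linear}
Let $A$ be a ring with involution. Every element of $NL_{2k}^h(A)$ has a
representative $(P[x],\psi_0+x\psi_1)$, where $\psi_0,\psi_1$ are forms on a
free $A$-module $P$ and $[P,\psi_0]=0$ in $L^h_{2k}(A)$. Its symmetrization is
\[
\lambda(u,v)=\lambda_0\bigl((1+x\nu)u,v\bigr),
\]
where $\lambda_0=\psi_0+\epsilon\psi_0^*$, and $\nu$ is a nilpotent
endomorphism of $P$ that is self-adjoint for $\lambda_0$.
\end{lem}

\begin{proof}
Represent the element by a matrix $\psi=\psi_0+\dots+x^d\psi_d$. If $d\geq2$,
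we lower the degree by adding a hyperbolic form and changing basis:
\[
U\begin{pmatrix}\psi&0&0\\0&0&1\\0&0&0\end{pmatrix}U^*
=\begin{pmatrix}\psi-x^d\psi_d&0&-x^{d-1}\psi_d\\x&0&1\\0&0&0\end{pmatrix},
\qquad
U:=\begin{pmatrix}1&-x^{d-1}\psi_d&x\\0&1&0\\0&0&1\end{pmatrix}.
\]
So we may assume $\psi=\psi_0+x\psi_1$. Put
$\lambda_i:=\psi_i+\epsilon\psi_i^*$. Setting $x=0$ shows that $\lambda_0$ is
nonsingular and that $[P,\psi_0]=0$. Define $\nu$ by
$\lambda_1(u,v)=\lambda_0(\nu u,v)$. It is self-adjoint because
$\lambda_i^*=\epsilon\lambda_i$ for both $i$. As $\lambda$ is nonsingular,
the power series $(1+x\nu)^{-1}=\sum_r(-x\nu)^r$ is a polynomial, so $\nu$ is
nilpotent.
\end{proof}

\begin{lem}\label{Lem_Norm}
Let $C$ be a commutative ring with involution, containing an element $a$ with
$a+\ol{a}=1$. If $z=\ol{z}\in C$ is nilpotent, then $1+z=\ol{f}f$ for a unit
$f\in C$.
\end{lem}

\begin{proof}
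Suppose $z^{2^r}=0$, and induct on $r$. For $r=0$, take $f=1$. For $r>0$, the
unit $h:=1-az$ satisfies
\[
\ol{h}h\,(1+z)=(1-z+a\ol{a}z^2)(1+z)=1+z',
\qquad\text{with } z'=\ol{z'}\in z^2C.
\]
By induction, $1+z'=\ol{f'}f'$ for a unit $f'$. Take $f:=f'h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Vanish}]
Let $(M,\beta)$ be a $G$-lattice with $\beta=b+b^*$ and $b$ invariant.
Represent $\vartheta\in NL^h_{2k}(R[G])$ by $\psi=\psi_0+x\psi_1$ as in
Lemma~\ref{Lem_Linear}, with $\nu^N=0$. The invariant form $\chi:=b^*\xo\psi$
satisfies $\beta\xo\psi-b\xo\lambda=\chi-\epsilon\chi^*$, and the same
calculation applies to $\psi_0$. Thus, on $M\xo P[x]$,
\begin{equation}\label{Eq_Swap}
\beta\xo\psi\sim b\xo\lambda
\qquad\text{and}\qquad
\beta\xo\psi_0\sim b\xo\lambda_0=:\theta.
\end{equation}

Define a $G$-endomorphism $\alpha$ of $M$ by $b(m,m')=\beta(\alpha m,m')$.
The equation $\beta=b+b^*$ says that the $\beta$-adjoint of $\alpha$ is
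$1-\alpha$. Hence
\begin{equation}\label{Eq_Adjoint}
b(m,\alpha m')=\beta\bigl((1-\alpha)\alpha m,m'\bigr)
=b\bigl((1-\alpha)m,m'\bigr).
\end{equation}
Give the commutative ring $C:=\Z[a,z]/(z^N)$ the involution $\ol{a}=1-a$,
$\ol{z}=z$. It acts $R[G][x]$-linearly on $M\xo P[x]$, with $a$ acting as
$\alpha\xo1$ and $z$ as $1\xo x\nu$. We have
\[
\theta(u,cv)=\theta(\ol{c}u,v)\qquad\text{for all } c\in C,
\]
since this holds for $c=a$ by \eqref{Eq_Adjoint} and for $c=z$ by the
self-adjointness of $\nu$. By Lemma~\ref{Lem_Norm}, $1+z=\ol{f}f$ for a unit
$f\in C$. Therefore
\[
(b\xo\lambda)(u,v)=\theta\bigl((1+z)u,v\bigr)=\theta(fu,fv).
\]
So $f$ is an isometry from $b\xo\lambda$ to $\theta$. By \eqref{Eq_Swap}, we
conclude that $M\cdot\vartheta=M\cdot[P[x],\psi_0]=0$.
\end{proof}

\section{Finite groups with a normal subgroup of odd index}
\label{Sec_Reduction}

Let $R$, $F$ and $S$ be as in Theorem~\ref{Thm_Main}, and put $q:=[F:S]$. We
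make $\Z[F/S]$ an $F$-lattice by declaring the cosets orthonormal.

A vector $w$ in a lattice $(M,\beta)$ is \textbf{characteristic} if
$\beta(m,m)\equiv\beta(m,w)\pmod 2$ for all $m\in M$. If $M$ has an
orthogonal basis, then any vector with all coordinates odd is characteristic.

\begin{lem}\label{Lem_Char}
Let $(M,\beta)$ be a $G$-lattice on which the finite group $G$ acts through a
quotient $E$ of odd order. If $M$ has a $G$-fixed characteristic vector $w$
with $\beta(w,w)=1$, then $M$ acts as the identity on $NL^h_{2k}(R[G])$.
\end{lem}

\begin{proof}
We have $M=\gens{1}\perp w^\perp$ as $G$-lattices, so by
Theorem~\ref{Thm_Vanish} it suffices to show that $w^\perp$ is $G$-even. The
restriction $\beta'$ of $\beta$ to $w^\perp$ has $\beta'(m,m)$ even for all
$m$. Hence $\beta'=b_0+b_0^*$, where $b_0$ is the upper triangular part of a
Gram matrix with its diagonal halved. The integral form
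\[
b(m,m'):=\sum_{e\in E}b_0(em,em')\;-\;\frac{|E|-1}{2}\,\beta'(m,m')
\]
is invariant, and $b+b^*=|E|\beta'-(|E|-1)\beta'=\beta'$.
\end{proof}

\begin{prop}\label{Prop_Two}
\leavevmode
\begin{enumerate}
\item The lattice $\Z[F/S]$ acts on $NL^h_{2k}(R[F])$ as multiplication by
$q$.
\item For every finite group $G$, the group $NL^h_{2k}(R[G])$ is annihilated
by $8$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply Lemma~\ref{Lem_Char} to $\Z[F/S]\perp\gens{-1}^{\perp(q-1)}$
and $w=(1,\dots,1)$, which has $\beta(w,w)=q-(q-1)=1$. It gives
$\Z[F/S]\cdot\vartheta-(q-1)\vartheta=\vartheta$ for all $\vartheta$.

For (2), apply it to $\gens{1}\perp\gens{-1}^{\perp8}$ and $w=(3,1,\dots,1)$,
which has $\beta(w,w)=9-8=1$. It gives $\vartheta-8\vartheta=\vartheta$ for
all $\vartheta$.
\end{proof}

Part (2) is a weak form of Farrell's theorem \cite{Farrell} that $4$
annihilates $\UNil$.

Restricting the action on a quadratic form from $F$ to $S$ defines the
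\textbf{transfer} $\incl^*\colon NL_{2k}^h(R[F])\to NL_{2k}^h(R[S])$. For
$g\in F$, let $\Conj^g$ be the automorphism $s\mapsto gsg^{-1}$ of $S$. The
next lemma is the usual pair of Mackey and Frobenius formulas.

\begin{lem}\label{Lem_Transfer}
On $NL^h_{2k}$, the map $\Conj^g_*$ depends only on the coset $gS$, and
$\incl_*\Conj^g_*=\incl_*$. Moreover,
\[
\incl^*\incl_*=\sum_{gS\in F/S}\Conj^g_*
\qquad\text{and}\qquad
\incl_*\incl^*(\vartheta)=\Z[F/S]\cdot\vartheta.
\]
\end{lem}

\begin{proof}
Let $(P,\psi)$ be a quadratic form over $R[x][S]$. The induced form
$\incl_*P$ is the orthogonal sum, over the cosets $gS$, of the
$S$-submodules $g\xo P$ with the forms $(g\xo u,g\xo v)\mapsto\psi(u,v)$.
Since $g\xo su=\Conj^g(s)(g\xo u)$, the summand $g\xo P$ is isometric to
$\Conj^g_*P$. This proves the first claim and the formula for
$\incl^*\incl_*$. The map $h\xo(g\xo u)\mapsto hg\xo u$ is an isometry
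$\incl_*(g\xo P)\to\incl_*P$, which proves the second claim. Finally, if $Q$
is a quadratic form over $R[x][F]$, then $g\xo u\mapsto gS\xo gu$ is an
$F$-equivariant isometry $\incl_*\incl^*Q\to\Z[F/S]\xo Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
By Lemma~\ref{Lem_Transfer}, $\incl_*$ and $\incl^*$ induce maps
\[
NL_{2k}^h(R[S])_{F/S}\ \rightleftarrows\ NL_{2k}^h(R[F]).
\]
Both composites are multiplication by $q$. On the left, this is because each
$\Conj^g_*$ is the identity on coinvariants. On the right, it is
Proposition~\ref{Prop_Two}(1). Since $q$ is odd, it acts invertibly on both
groups by Proposition~\ref{Prop_Two}(2). So $\incl_*$ is an isomorphism. In
other words, for every $k$, the functor $T=NL_{2k}^h$ has the following
property:
\begin{itemize}
\item[$(*)$] for every ring with involution $R$, the group $S$ acts trivially
on $T(R[S])$, and the inclusion induces an isomorphism
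$T(R[S])_{F/S}\to T(R[F])$.
\end{itemize}

If $T$ has property $(*)$, then so does $A\mapsto T(A[C_\infty])$: replace $R$
by $R[C_\infty]$. The property also passes to cokernels of natural
transformations and to direct limits, because coinvariants commute with
colimits. By the first formula of \eqref{Eq_Lower} and descending induction
on $j\leq1$, the functor $NL_n^{\gens{j}}$ therefore has property $(*)$
whenever $n-j$ is odd. For each fixed $n$, these $j$ are cofinal as
$j\to-\infty$. Hence $NL_n\infdec\cong\UNil_n\infdec$ has property $(*)$ for
all $n\in\Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_Sylow}]
A Sylow 2-subgroup has odd index, so Theorem~\ref{Thm_Main} applies with
$R=\Z$. If $F$ has odd order, then $S$ and the conjugation action are both
trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} M.~Banagl, A.~Ranicki, Generalized Arf invariants in algebraic
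$L$-theory, Adv. Math. 199 (2006), 542--668.

\bibitem{Cappell} S.~E. Cappell, Unitary nilpotent groups and Hermitian
$K$-theory. I, Bull. Amer. Math. Soc. 80 (1974), 1117--1122.

\bibitem{Clauwens} F.~J.-B.~J. Clauwens, The $K$-theory of almost symmetric
forms, in: Topological Structures II, Math. Centre Tracts 115, Amsterdam,
1979.

\bibitem{CD} F.~X. Connolly, J.~F. Davis, The surgery obstruction groups of
the infinite dihedral group, Geom. Topol. 8 (2004), 1043--1078.

\bibitem{CR} F.~Connolly, A.~Ranicki, On the calculation of $\UNil_*$, Adv.
Math. 195 (2005), 205--258; arXiv:math/0304016.

\bibitem{Dress} A.~W.~M. Dress, Induction and structure theorems for
orthogonal representations of finite groups, Ann. of Math. 102 (1975),
291--325.

\bibitem{Farrell} F.~T. Farrell, The exponent of $\UNil$, Topology 18 (1979),
305--312.

\bibitem{Karoubi} M.~Karoubi, Le th\'eor\`eme de p\'eriodicit\'e en
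$K$-th\'eorie hermitienne, in: Quanta of Maths, Clay Math. Proc. 11, Amer.
Math. Soc., 2010; arXiv:0810.4707.

\bibitem{Khan} Q.~Khan, Reduction of $\UNil$ for finite groups with normal
abelian Sylow 2-subgroup, J. Pure Appl. Algebra 213 (2009), 279--298;
arXiv:math/0609225.

\bibitem{MH} J.~Milnor, D.~Husemoller, Symmetric Bilinear Forms, Springer,
1973.

\bibitem{Ojanguren} M.~Ojanguren, On Karoubi's theorem: $W(A)=W(A[t])$, Arch.
Math. 43 (1984), 328--331.

\bibitem{Ranicki} A.~Ranicki, Lower $K$- and $L$-theory, London Math. Soc.
Lecture Note Ser. 178, Cambridge Univ. Press, 1992.

\bibitem{Wall} C.~T.~C. Wall, Surgery on Compact Manifolds, 2nd ed., Math.
Surveys Monogr. 69, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
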